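\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jac}{\det\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Young measures with prescribed Jacobians for $p\geq d$]{Young measures with prescribed Jacobians at and above the critical exponent}
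\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koumatos, Rindler and Wiedemann proved that, for $1<p<d$, a gradient $p$-Young measure whose support obeys bounds on the determinant is generated by gradients obeying the same bounds. We study the range $d\le p\le\infty$. In every dimension, each gradient Young measure with bounded support in $\mathrm{SL}(d)$ is generated by uniformly Lipschitz maps with Jacobian exactly one and with the boundary values of the underlying deformation. These maps are uniformly bi-Lipschitz if the deformation is bi-Lipschitz. The result extends to measurable nonvanishing Jacobians and, for $d\neq4$, to positive upper and lower bounds. We also show that the subcritical theorem, as it stands, is false for every $p\ge d$. The main tool is a cut-off for bi-Lipschitz maps that keeps the Jacobian Lipschitz continuous.
\end{abstract}

\maketitle

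\section{Introduction}

Suppose that a bounded sequence of gradients in $\Lrm^p(\Omega;\R^{d\times d})$ satisfies a constraint such as $\jac u_j=1$ asymptotically. Can the same Young measure be generated by maps that satisfy it exactly? Koumatos, Rindler and Wiedemann~\cite{KRW15} showed that for $1<p<d$ the answer is yes, for any constraint $J_1(x)\le\jac u_j(x)\le J_2(x)$ with suitably integrable bounds. Their construction relies on the failure of the determinant to be a null Lagrangian below the dimension, and they point out that it cannot work for $p\geq d$.

This paper addresses $p\ge d$, where the Jacobian measures actual volume. The answer remains yes for compactly supported measures and nondegenerate constraints, even with uniform Lipschitz bounds. It becomes no if the Jacobian is required to vanish. The precise statements, and the cases left open, are in Section~\ref{sc:statement}. We first describe the background.

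\subsection{Kinderlehrer--Pedregal theory}
Gradient Young measures without constraints were characterized in~\cite{KP91,KP94}, and the subcritical constrained theory is in~\cite{KRW15,KRW16}. For $p\geq d$ the closest results are planar. Astala and Faraco~\cite{AF02} treated quasiregular maps, and Bene\v{s}ov\'a and Kampschulte~\cite{BKa15} quasiconformal maps. Bene\v{s}ov\'a and Kru\v{z}\'ik~\cite{BKr16} characterized the measures generated by bi-Lipschitz maps of the plane, using a Jensen inequality adapted to that class. None of these results prescribes the Jacobian. Laminates in $\{\det=1\}$ can be realized by the method of M\"uller and \v{S}ver\'ak~\cite{MS99}, and a rank constraint on $3\times2$ gradients is treated in~\cite{NPP26}. We know of no earlier characterization under the constraint $\jac u_j=1$ for any $p\ge d\geq 2$.

\subsection{Lower semicontinuity}
It follows from our result that, along bounded sequences of volume-preserving Lipschitz maps, lower semicontinuity is equivalent to quasiconvexity tested on volume-preserving maps (Corollary~\ref{cor:lsc}). This is related to Problem~1 in Ball's list~\cite{Ball02}, but does not solve it. Conti and Dolzmann~\cite{CD15} obtained relaxation results with determinant constraints when the relaxed energy is polyconvex.

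\subsection{Cut-offs and Lipschitz topology}
As stressed in~\cite{BKr16}, one needs a cut-off that preserves invertibility. Ours follows Sullivan's deformation theory for Lipschitz homeomorphisms~\cite{Sul79,TV81}: pull the map back to a punctured hyperbolic space, fill the punctures, and extend by the identity at infinity. The punctures are filled by the wrapping device of Edwards--Kirby and Siebenmann~\cite{EK71,Sie72}; see also~\cite{GV79}. The scheme of gluing local models on Whitney cubes, one colour at a time, comes from Tukia and V\"ais\"al\"a~\cite{TV82}. We add control of the Jacobian. We also replace Sullivan's closed hyperbolic manifolds by a self-similar immersion of a half-space, which makes the cut-off local and avoids an induction over handles.

\subsection{The prescribed Jacobian equation}
Jacobians will be corrected by Moser's flow~\cite{Mos65}. This does not suffice, because a continuous density close to $1$ need not be the Jacobian of a bi-Lipschitz map~\cite{BuK98,McM98}. We therefore first solve the Jacobian equation up to the divergence of a field that vanishes outside a small set (Lemma~\ref{lem:lusin}). This is a nonlinear relative of solenoidal Lipschitz truncation~\cite{BDS13}.

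\subsection{Plan of the paper}
Section~\ref{sc:setup} collects the tools we quote, and Section~\ref{sc:statement} states the results. Section~\ref{sc:gluing} proves a gluing principle, which Section~\ref{sc:inclusions} uses to turn approximate solutions into exact ones. The characterization and its consequences are derived in Section~\ref{sc:applications}. Section~\ref{sc:lack} contains the counterexample.

\section{Setup}\label{sc:setup}

Throughout, $d\ge2$. Cubes are open and parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$. For an open set $V$ we put $V_r:=\{x:\dist(x,V^c)>r\}$. Unless stated otherwise, $C$ depends only on $d$, and further dependence is shown as in $C(L)$.

\subsection{Young measures}
A \textbf{$p$-Young measure} is a weakly* measurable family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{d\times d}$ such that
\begin{itemize}
\item[(I)] $\int_\Omega\int|A|^p\dd\nu_x(A)\dd x<\infty$ if $p<\infty$, and almost all $\nu_x$ are supported in one compact set if $p=\infty$.
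\end{itemize}
We write $\langle\nu_x,\varphi\rangle=\int\varphi\dd\nu_x$. A sequence $(\nabla u_j)$ \textbf{generates} $\nu$ if $\varphi(\nabla u_j)$ converges weakly* to $x\mapsto\langle\nu_x,\varphi\rangle$ for all $\varphi\in \mathrm{C}_c(\R^{d\times d})$. Let $\Omega$ be a bounded Lipschitz domain and $1<p\le\infty$. By~\cite{KP91,KP94}, $\nu$ is generated by a bounded sequence in $\W^{1,p}$ if and only if
\begin{itemize}
\item[(II)] the barycenter of $\nu_x$ is $\nabla u(x)$ for some $u\in\W^{1,p}(\Omega;\R^d)$, the \textbf{underlying deformation};
\item[(III)] for a.e.\ $x$, $h(\nabla u(x))\le\langle\nu_x,h\rangle$ for all quasiconvex $h\colon\R^{d\times d}\to\R$, with $|h(A)|\le c(1+|A|^p)$ if $p<\infty$.
\end{itemize}
In that case almost every $\nu_x$ is a homogeneous gradient $p$-Young measure. By Zhang's lemma~\cite{Zha92}, a homogeneous gradient $p$-Young measure supported in $\{|A|\le R\}$ is generated on any ball by $CR$-Lipschitz maps.

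\subsection{Maps with Lipschitz Jacobian}
Let $h\colon V\to\R^d$ be locally Lipschitz with
\begin{equation}\label{eq:bld}
|\nabla h|\le L,\qquad \jac h\ge 1/L\qquad\text{a.e.}
\end{equation}
Then $h$ is quasiregular, hence open. If it is injective, its inverse is quasiconformal, hence locally Lipschitz with $|\nabla h^{-1}|\le C(L)$; see~\cite{Ric93}. We use two consequences.
\begin{itemize}
\item[(P1)] If almost every point of an open set has at most one preimage under $h$, then so does every point of that set. This follows from openness.
\item[(P2)] If $|h-\id|\le\delta$, then every $y\in V_{2\delta}$ has exactly one preimage. Indeed, near $y$ the degree of $h$ on $B(y,2\delta)$ is $1$, and it counts preimages almost everywhere.
\end{itemize}
Given a positive function or number $\rho$, we write $h\in\G_L(V,\rho)$ if \eqref{eq:bld} holds and $\jac h$ is locally Lipschitz with $\rho\,|\nabla(\jac h)|\le L$ a.e. We abbreviate $\G_L(V):=\G_L(V,1)$. Membership is a local condition. For constant $\rho$ it is preserved by composition and inversion, with $L$ replaced by $C(L)$.

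\subsection{Whitney cubes}
For an open set $U\ne\R^d$ let $\rho:=\min\{1,\dist(\cdot,U^c)\}$. Given $0<\kappa\le\kappa_0(d)$, let $Q_i$ be the maximal dyadic cubes whose side $\ell_i$ is at most $\kappa\inf_{Q_i}\rho$. Their closures cover $U$. For small $\kappa_0$ the following holds.
\begin{itemize}
\item The cube $20Q_i$ is compactly contained in $U$ and has diameter at most $1/2$, and $\kappa\rho/C\le\ell_i\le C\kappa\rho$ on it.
\item If $20Q_i$ meets $20Q_j$, then $\ell_j\le4\ell_i$. The indices can be given $N=N(d)$ \textbf{colours} so that the cubes $20Q_i$ of each colour are disjoint.
\item There is a smooth partition of unity $(\chi_i)$ on $U$ with $\supp\chi_i\subset2Q_i$, $|\nabla\chi_i|\le C/\ell_i$ and $\int\chi_i\ge\ell_i^d/C$.
\end{itemize}
A field that vanishes outside $U$, is bounded by $L\rho$, and is locally $L$-Lipschitz in $U$, is $L$-Lipschitz.

\subsection{The divergence equation}\label{ssc:div}
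Let $g$ be bounded, vanish outside a cube $Q$ of side $\ell$, and have integral zero. Then there is a field $\xi$, linear in $g$ and vanishing outside $Q$, with $\dv\xi=g$ in $\R^d$ and $|\xi|\le C\ell\|g\|_\infty$. If $g$ is Lipschitz on $\R^d$, then $|\nabla\xi|\le C(\|g\|_\infty+\ell\|\nabla g\|_\infty)$. For $Q=(0,1)^d$, fix $\theta\in \mathrm{C}_c^\infty(0,1)$ of integral one and take
\[
G_0:=g,\qquad G_k:=\theta(x_k)\int_0^1G_{k-1}\dd x_k,\qquad \xi^k:=\int_0^{x_k}(G_{k-1}-G_k)\dd x_k .
\]
We also use Bogovski\u{\i}'s operator~\cite{Bog79}, a bounded linear right inverse $\mathcal B$ of the divergence from the mean-free functions in $\Lrm^q(Q)$ to $\W^{1,q}_0(Q;\R^d)$, for $1<q<\infty$.

\subsection{Two results from topology}
The first is the relative $h$-principle for immersions of open manifolds; see~\cite{Phi67} and~\cite[Section~7.2]{EM02}.
\begin{itemize}
\item[(T1)] Let $M,M'$ be $d$-manifolds without boundary. Let $K\subset M$ be a closed, possibly empty, smooth domain such that $M\setminus K$ is connected and not relatively compact in $M$. Then every fibrewise isomorphism $TM\to TM'$ that is the differential of an immersion near $K$ is homotopic to the differential of an immersion. The homotopy consists of fibrewise isomorphisms and is fixed near $K$.
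\end{itemize}
The second is needed only for constraints with $J_1<J_2$.
\begin{itemize}
\item[(T2)] If $d\neq4$, every topological embedding of an open cube into $\R^d$ can be approximated uniformly by smooth embeddings on each smaller closed cube.
\end{itemize}
For $d\le3$ this is in~\cite{Mun60}. For $d\geq5$, the restriction to a smaller cube extends to a homeomorphism of $\R^d$~\cite{Bro60}. Up to a reflection this homeomorphism is stable~\cite{Kir69}, and so it is a limit of diffeomorphisms by the theorem of Connell and Bing; see~\cite{Con63,Mul14}.

\section{Statement of the main result}\label{sc:statement}

As in~\cite{KRW15}, the constraint on the measure is
\begin{itemize}
\item[(IV)] $\supp\nu_x\subset\{A: J_1(x)\le\det A\le J_2(x)\}$ for a.e.\ $x\in\Omega$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $d\le p\le\infty$, and let $\nu$ be a $p$-Young measure. Assume one of the following.
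\begin{itemize}
\item[(A)] $p<\infty$, $J_1=J_2=J$ is measurable and nonzero a.e., and $\supp\nu_x$ is compact for a.e.~$x$.
\item[(B)] $p=\infty$, and $J_1=J_2=J$ is measurable with $\operatorname{ess\,inf}|J|>0$.
\item[(C)] $p=\infty$, $d\ne4$, and $J_1<J_2$ are constants in $[-\infty,\infty]$ with $0\notin[J_1,J_2]$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] The measure $\nu$ is generated by the gradients of a bounded sequence $(u_j)\subset\W^{1,p}(\Omega;\R^d)$ with $J_1\le\jac u_j\le J_2$ a.e.
\item[(ii)] Conditions \textup{(I)--(IV)} hold.
\end{itemize}
Each $u_j$ can be taken equal to the underlying deformation $u$ outside a compact subset of $\Omega$. If $p<\infty$, then $(|\nabla u_j|^p)$ can also be taken equiintegrable. If $p=\infty$ and $u$ is bi-Lipschitz, then these $u_j$ are uniformly bi-Lipschitz homeomorphisms onto $u(\Omega)$.
\end{theorem}

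Incompressibility, $J\equiv1$, is thus covered in all dimensions. The bound $\jac u_j\geq r>0$ is covered for $d\neq4$. In (A) neither $\nabla u$ nor the supports need be bounded uniformly in $x$.

Some nondegeneracy hypothesis is necessary.

\begin{theorem}\label{thm:lack}
On every bounded open set $\Omega\subset\R^d$ there is a Young measure, supported on four matrices, with the following two properties. It satisfies \textup{(I)--(IV)} with $J_1=J_2=0$ for every $p$. It is not generated by any bounded sequence in $\W^{1,d}(\Omega;\R^d)$ with $\jac u_j=0$ a.e.
\end{theorem}

Consequently, for $1<p\le\infty$, the equivalence of~\cite{KRW15} holds for all admissible $J_1,J_2$ if and only if $p<d$.

We do not know whether compactness of $\supp\nu_x$ can be dropped in (A), even for $J\equiv1$. Our gluing composes several maps, so its cost is not linear in the energy, and it does not control unbounded tails. We also leave open the case $d=4$ of (C), nonconstant bounds $J_1<J_2$, and intervals with $J_1<0<J_2$.

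\section{A general gluing principle}\label{sc:gluing}

A map that is close to a good model on each Whitney cube is close to a single good map.

\begin{theorem}\label{thm:glue}
For every $L_1\ge1$ there is $\delta>0$, and for every $L\geq1$ there is $L'=L'(d,L_1,L)$, with the following property. Let $(Q_i)$ be the Whitney cubes of $U$ for $\kappa=\kappa_0$, and let $u\colon U\to\R^d$. Suppose that on each $5Q_i$ there are an $L_1$-bi-Lipschitz map $\bar w_i$ and an injective map $w_i\in\G_L(5Q_i,\ell_i)$ with
\[
|u-\bar w_i|+|u-w_i|\le\delta\ell_i .
\]
Then there is $v\in\G_{L'}(U,\rho)$ with $|v-u|\le\rho$.
\end{theorem}

It is important that $\delta$ is independent of $L$. The key to the proof is the following cut-off across a hyperplane.

\begin{proposition}\label{prop:cut}
There is $R=R(d)$ with the following property. For every $\eps>0$ there is $\delta=\delta(d,\eps)>0$ such that, if $V$ is open, $h\in\G_L(V)$ and $|h-\id|\le\delta$, then there is $h'\in\G_{C(L,\eps)}(V_R)$ with $|h'-\id|\le\eps$ and
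\begin{itemize}
\item[(a)] $h'(x)=x$ if $x_d\le0$;
\item[(b)] $h'(x)=h(x)$ if $x_d\ge R$;
\item[(c)] $h'(x)=x$ if $h=\id$ on $B(x,R)$.
\end{itemize}
\end{proposition}

\subsection{Three lemmas}
We begin with Moser's argument at Whitney scale.

\begin{lemma}\label{lem:moser}
Let $I$ be a set of Whitney indices and $O:=\bigcup_{i\in I}20Q_i$. For $i\in I$ let $g_i$ be Lipschitz and vanish outside $20Q_i$, with $\int g_i=0$ and $|g_i|+\ell_i|\nabla g_i|\le L$. Let $f_0$ and $f_1:=f_0-\sum_{i\in I}g_i$ be locally Lipschitz on $O$, with values in $[1/L,L]$ and $\rho|\nabla f_k|\le L$. Then there is a $C(L)$-bi-Lipschitz homeomorphism $\Phi$ of $\R^d$ with
\[
(f_1\circ\Phi)\,\jac\Phi=f_0\qquad\text{a.e.\ in }O.
\]
It is the identity outside $O$, preserves each component of $O$, and is the identity on each component where all $g_i$ vanish.
\end{lemma}

In particular, if $\jac h=f_0$ in $O$, then $\jac(h\circ\Phi^{-1})=f_1$ in $O$.

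\begin{proof}
Solve $\dv\xi_i=g_i$ on $20Q_i$ as in Section~\ref{ssc:div}. Put $f_s:=(1-s)f_0+sf_1$ and $X_s:=f_s^{-1}\sum_i\xi_i$, extended by zero. Then $|X_s|\le C(L)\rho$ and $|\nabla X_s|\le C(L)$, so the flow $\Phi_s$ of $X_s$ is $C(L)$-bi-Lipschitz for $0\le s\le1$. Since $\partial_sf_s+\dv(f_sX_s)=0$, Liouville's formula shows that $f_s(\Phi_s)\jac\Phi_s$ is independent of $s$. Take $\Phi:=\Phi_1$.
\end{proof}

The next lemma fills a puncture. We call $\log|x|$ the \emph{level} of $x$.

\begin{lemma}\label{lem:fill}
Let $h\in\G_L(\{e^{-6}<|x|<e^6\})$ with $|h-\id|\le\delta\le\delta_0(d)$. Then there is $\hat h\in\G_{C(L)}(\{0<|x|<e^6\},|x|)$ with $\hat h=h$ on levels above $-1$ and $|\hat h(x)-x|\le C\delta|x|$. If $h=\id$, then $\hat h=\id$.
\end{lemma}

\begin{proof}
Fix smooth radial diffeomorphisms $\sigma,\tau$ of $\R^d\setminus\{0\}$ which act on levels by
\[
\sigma\colon s\mapsto\begin{cases}s-4,&s\le1,\\ s,&s\ge2,\end{cases}
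\qquad\qquad
\tau\colon s\mapsto\begin{cases}s,&s\le-3,\\ s-4,&s\ge2.\end{cases}
\]
By (P2), for small $\delta$ the map
\[
k:=\tau\circ\sigma\circ h\circ\sigma^{-1}\circ h^{-1}\circ\tau^{-1}\circ h
\]
is defined on the levels $(-5,1)$. It belongs to $\G_{C(L)}$. Replacing $h$ by the identity gives the identity, so $|k-\id|\le C\delta$ with $C$ independent of $L$.

On the levels $(-1,1)$ both factors $\sigma^{\pm1}$ act trivially, so $k=h$. On the levels $(-5,-7/2)$ both factors $\tau^{\pm1}$ act trivially, so
\[
k(x)=e^{-4}h(e^4x)=e^{-4}k(e^4x).
\]
Hence the formulas $\hat h:=h$ on the levels $(-1,6)$ and $\hat h(x):=e^{-4m}k(e^{4m}x)$ on the levels $(-5-4m,\frac12-4m)$, $m\geq0$, agree on overlaps. The estimates follow by scaling.
\end{proof}

Let $H:=\{x_d>0\}$ and $\varrho(x):=\min\{x_d,1\}$. For $a\in H$ put $r_a:=e^{-7}a_d/4$. The third lemma provides a map that magnifies balls of radius comparable to $\varrho$ to unit size, while moving points a bounded distance.

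\begin{lemma}\label{lem:imm}
There are a set $P\subset H$ and a smooth map $\alpha\colon H\setminus P\to\R^d$ with the following properties. The balls $B(a,e^7r_a)$, $a\in P$, are disjoint and lie in $\{0<x_d<1\}$. We have $\alpha(x)=x$ for $x_d\ge1$. On $H\setminus\bigcup_aB(a,e^{-7}r_a)$,
\begin{equation}\label{eq:alpha}
|\alpha-\id|+\varrho|\nabla\alpha|+\varrho^2|\nabla^2\alpha|\le C,\qquad \varrho^d\jac\alpha\ge1/C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\T:=\R^{d-1}/\Z^{d-1}$ and $a_0:=(0,3/4)\in\T\times\R$. By (T1) with $K=\emptyset$, there is an immersion $\beta_0\colon\T\times\R\to\R^d$ such that $\nabla\beta_0$ is null-homotopic in $\mathrm{GL}^+(d)$. The gradient of $x\mapsto\beta_0(2x)$ is null-homotopic too, so the two gradients can be joined across $\T\times[\frac12,1]$ within $\mathrm{GL}^+(d)$. By (T1) there is an orientation-preserving immersion $\beta_1$ of $(\T\times\R)\setminus\{a_0\}$ that equals $\beta_0(x)$ near $\{x_d\ge1\}$ and $\beta_0(2x)$ near $\{x_d\le\frac12\}$. The puncture $a_0$ is what makes (T1) applicable.

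Define $\beta(x):=\beta_1(2^mx)$ for $2^{-m-1}\le x_d\le2^{-m}$, $m\ge0$. The pieces fit together smoothly, and $\beta$ is $\Z^{d-1}$-periodic. Its punctures are the points $a\in2^{-m}(a_0+\Z^{d-1})$. Outside the balls $B(a,e^{-7}r_a)$, the functions $\beta$ and $4^{-m}\nabla^2\beta$ are bounded, and $2^{-m}\nabla\beta$ stays in a compact subset of $\mathrm{GL}^+(d)$. So we can fix $m_0\geq2$ such that
\[
\det(sI+\nabla\beta)\ge2^{md}/C\qquad\text{there, for } 0\le s\le1\text{ and } m\ge m_0-1 .
\]
Put $\alpha(x):=x+\beta(x)$ for $x_d\le2^{-m_0}$, and $\alpha(x):=x$ for $x_d\geq1$.

Near $\{x_d=2^{-m_0}\}$ the map $x+\beta(x)$ is an immersion into $\T\times\R$. Its gradient is homotopic to $\nabla\beta$, hence null-homotopic. Apply (T1) once more, with target $\T\times\R$ and base map $x+\theta(x_d)\beta_0(2^{m_0}x)$, where $\theta=1$ near $2^{-m_0}$ and $\theta=0$ near $1$. This extends $\alpha$ to an immersion across $(\T\times[2^{-m_0},1])\setminus\{a_0\}$. The extension is homotopic to the base map relative to the two boundary tori, so it lifts to a map of the form $x$ plus a periodic function.

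Let $P$ be the union of the sets $2^{-m}(a_0+\Z^{d-1})$ for $m=0$ and $m\geq m_0$. Then \eqref{eq:alpha} holds by scaling for $x_d\le 2^{-m_0}$, and by periodicity and compactness for $2^{-m_0}\le x_d\le1$.
\end{proof}

\subsection{Proof of the cut-off}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Fix $R_0\ge2+\sup|\alpha-\id|$, with the supremum over the set in \eqref{eq:alpha}, and put $R:=R_0+4$. No smallness condition on $\delta$ below involves $L$.

\step{Step 1: Pulling back.}
Let $x\in H$ lie outside the balls $B(a,e^{-6}r_a)$. By \eqref{eq:alpha} there are $c,c'>0$, depending only on $d$, such that $\alpha$ maps $B(x,c\varrho(x))$ diffeomorphically onto a set containing $B(\alpha(x),c')$. If $\alpha(x)\in V$ and $\delta$ is small, we can therefore define $h^*(x)\in B(x,c\varrho(x))$ by
\[
\alpha(h^*(x))=h(\alpha(x)).
\]
Then $|h^*-\id|\le C\delta\varrho$, and locally $h^*=\alpha^{-1}\circ h\circ\alpha$ for a smooth branch of $\alpha^{-1}$. In particular,
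\[
\nabla h^*=(\nabla\alpha\circ h^*)^{-1}(\nabla h\circ\alpha)\nabla\alpha,\qquad
\jac h^*=\frac{\jac\alpha}{(\jac\alpha)\circ h^*}\;(\jac h)\circ\alpha .
\]
By \eqref{eq:alpha}, $h^*$ belongs to $\G_{C(L)}$ with weight $\varrho$. Also $h^*=h$ for $x_d\ge2$.

\step{Step 2: Filling the punctures.}
Apply Lemma~\ref{lem:fill}, rescaled by $r_a$, around each $a\in P$ for which $B(a,e^6r_a)$ meets $V_{R_0}$. Let $U:=H\setminus P$, with its function $\rho$, and extend by the identity outside $U$. We obtain a locally Lipschitz map $\tilde h$ on $V_{R_0}$ with
\[
\tilde h\in\G_{C(L)}(U\cap V_{R_0},\rho),\qquad |\tilde h-\id|\le C\delta\rho .
\]
It satisfies (a) and (b), and $\tilde h(x)=x$ if $h=\id$ on $B(x,R_0)$. However, $f:=\jac\tilde h$ is Lipschitz only at scale $\rho$.

\step{Step 3: Correcting the Jacobian.}
Take the Whitney cubes of $U$ with a parameter $\kappa$ to be chosen. Let $I$ consist of the indices with $20Q_i\subset V_{R_0}\cap\{x_d<3\}$, and put
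\[
g_i:=f\cdot(\chi_i\circ\tilde h)-\chi_i,\qquad i\in I .
\]
If $\delta/\kappa$ is small, $g_i$ is supported in $3Q_i$, and $\int g_i=0$ by (P2) and a change of variables. Let $I_k\subset I$ be the indices of colour at most $k$, and $\omega_k:=\sum_{I_k}\chi_i$. Then
\[
f_k:=f-\sum_{i\in I_k}g_i=\omega_k+f\cdot(1-\omega_k\circ\tilde h).
\]
For small $\delta/\kappa$ we have $|\omega_k\circ\tilde h-\omega_k|\le C\delta/\kappa\le\frac12$. Since $0\le\omega_k\le1$, this gives $f_k\ge\frac12\min\{1,f\}$.

Lemma~\ref{lem:moser}, applied to the indices in $I$ of colour $k$, gives a $C(L,\kappa)$-bi-Lipschitz map $\Phi_k$ that carries $f_{k-1}$ to $f_k$. These cubes $20Q_i$ are disjoint, so $\Phi_k$ preserves each of them and $|\Phi_k-\id|\le C\kappa$, regardless of $L$. Put
\[
h':=\tilde h\circ\Phi_1^{-1}\circ\dots\circ\Phi_N^{-1}.
\]
Then $\jac h'=f_N$ in $U\cap V_R$. On $V_R\cap\{x_d<2\}$ the Jacobian of $h'$ equals $1$ a.e. On $\{x_d>3/2\}$ we have $\rho\ge1/2$. Hence $h'\in\G_{C(L,\kappa)}(V_R)$.

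Choosing first $\kappa$ and then $\delta$ small gives $|h'-\id|\le\eps$. Properties (a) and (b) persist because each $\Phi_k$ is the identity outside $\{0<x_d<3\}$. Property (c) holds because $g_i=0$ whenever $\tilde h=\id$ on $20Q_i$.
\end{proof}

\begin{corollary}\label{cor:cube}
Let $Q$ be a unit cube and $r,\eps>0$. There is $\delta=\delta(d,r,\eps)>0$ such that, if $h\in\G_L(V)$ and $|h-\id|\le\delta$, then there is $h'\in\G_{C(L,r,\eps)}(V_r)$ with $|h'-\id|\le\eps$, $h'=\id$ on $V_r\cap2Q$, and $h'=h$ on $V_r\setminus3Q$.
\end{corollary}

\begin{proof}
By scaling and rotation, Proposition~\ref{prop:cut} holds for any half-space and with any $s>0$ in place of $R$. Apply it in turn to the $2d$ half-spaces whose union is the complement of $\frac52Q$, choosing the tolerances backwards. This gives $k$ on $V_{2ds}$, as close to the identity as we wish. By (b), $k=h$ on $(\frac52-2s)Q$. By (a) and (c), $k=\id$ outside $(\frac52+4ds)Q$. For small $s$, the map $h':=k^{-1}\circ h$, defined by (P2), has the required properties.
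\end{proof}

\subsection{Proof of the gluing principle}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Let $\lambda_k:=2-k/(2N)$, and let $W_k$ be the union of the cubes $\lambda_kQ_i$ of colour at most $k$. Thus $W_0=\emptyset$ and $W_N=U$. We construct $v_k\in\G_{\Lambda_k}(W_k,\rho)$ with $|v_k-u|\le\delta_k\rho$, where $\delta\le\delta_0\le\dots\le\delta_N=1$ depend only on $d$ and $L_1$.

Suppose that $v_k$ is given, and let $i$ have colour $k+1$. Put $V:=W_k\cap4Q_i$. For $x\in V$, the point $v_k(x)$ is within $C\delta_k\ell_i$ of $\bar w_i(x)$. Moreover $|w_i-\bar w_i|\le\delta\ell_i$. Comparing the degrees of $w_i$ and $\bar w_i$ on a ball $B(x,CL_1\delta_k\ell_i)$ shows that $w_i$ takes the value $v_k(x)$ in this ball. Hence $h:=w_i^{-1}\circ v_k$ is defined on $V$, with
\[
|h-\id|\le CL_1\delta_k\ell_i,\qquad h\in\G_{C(L,\Lambda_k)}(V,\ell_i).
\]
Apply Corollary~\ref{cor:cube}, rescaled by $\ell_i$, with $r=1/(20N)$. Let $W_k'$ be the union of the cubes $\lambda_{k+1}Q_j$ of colour at most $k$. The resulting map $h_i'$ is defined on $W_k'\cap\frac72Q_i$. Set
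\[
v_{k+1}:=\begin{cases}
w_i&\text{on }\lambda_{k+1}Q_i,\\
w_i\circ h_i'&\text{on }W_k'\cap\frac72Q_i,\\
v_k&\text{on }W_k'\setminus\bigcup_i\overline{3Q_i},
\end{cases}
\]
where $i$ runs over the indices of colour $k+1$. These open sets cover $W_{k+1}$, and the formulas agree on overlaps. So $v_{k+1}\in\G_{\Lambda_{k+1}}(W_{k+1},\rho)$, with $\Lambda_{k+1}$ controlled by $\Lambda_k$, $L$ and $\eps$.

Comparison with $\bar w_i$ gives $|w_i\circ h_i'-u|\le(2\delta+L_1\eps)\ell_i$. Given $\delta_{k+1}$, we choose $\eps$ so that $L_1\eps\ell_i\le\delta_{k+1}\rho/2$. We then choose $\delta_k$ so small that the corollary applies and $2\delta_k\ell_i\le\delta_{k+1}\rho/2$. Neither choice involves $L$ or $\Lambda_k$. Finally, $v:=v_N$.
\end{proof}

\section{Differential inclusions involving prescribed Jacobians}\label{sc:inclusions}

In this section $0<J_1\le J_2<\infty$ are constants, and $J_1=J_2$ if $d=4$. We prove the following.

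\begin{proposition}\label{prop:exact}
Let $\Omega$ be bounded and open. Let $u_n\to u$ locally uniformly, with $|\nabla u_n|\le L_0$, and suppose that $(\nabla u_n)$ generates a Young measure $\nu$ satisfying \textup{(IV)}. Then $\nu$ is generated by a sequence $(\nabla v_j)$ such that $v_j-u$ has compact support in $\Omega$ and
\begin{equation}\label{eq:exact}
J_1\le\jac v_j\le J_2,\qquad|\nabla v_j|\le C(L_0,J_1,J_2)\qquad\text{a.e.}
\end{equation}
\end{proposition}

\subsection{Local models}

\begin{lemma}\label{lem:model}
Let $Q$ be a unit cube. For every $L_0$ there is $L_1=L_1(d,L_0,J_1)$, and for every $\delta>0$ there are $\eta>0$ and $L$, with the following property. Let $u$ be $L_0$-Lipschitz on $20Q$. Suppose that, outside a set of measure at most $\eta$, it is injective and $J_1\le\jac u\le J_2$. Then on $5Q$ there are an $L_1$-bi-Lipschitz map $\bar w$ and an injective map $w\in\G_L(5Q)$ with $|u-\bar w|+|u-w|\le\delta$.
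\end{lemma}

\begin{proof}
Consider maps $u_m$ as in the statement, with exceptional sets $E_m$ and $|E_m|\to0$. After subtracting constants and passing to a subsequence, $u_m\to\bar w$ uniformly. By weak continuity of the determinant, $J_1\le\jac\bar w\le J_2$. For compact $K\subset20Q$,
\[
\int_K\jac\bar w=\lim_m\int_{K\setminus E_m}\jac u_m=\lim_m|u_m(K\setminus E_m)|\le|\bar w(K)| .
\]
By the area formula, almost every point has at most one preimage under $\bar w$. So $\bar w$ is injective by (P1), and $|\nabla\bar w^{-1}|\le L_2=L_2(d,L_0,J_1)$. Lifting segments shows that $\bar w(B(x,r))\supset B(\bar w(x),r/L_2)$ for $x\in7Q$ and $r\le1$. Hence $\bar w$ is $L_1$-bi-Lipschitz on $7Q$ for some $L_1=L_1(d,L_0,J_1)$.

If $J_1=J_2$, take $w:=\bar w$. Otherwise, use (T2) to find a smooth embedding $w$ of $\overline{6Q}$ with $|w-\bar w|\le\delta/2$. If it is close enough to $\bar w$, it preserves orientation. In both cases $w\in\G_L(5Q)$ for some $L$, and the conclusion holds for $u_m$ when $m$ is large. So there can be no sequence of counterexamples with $\eta=1/m$ and $L=m$.
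\end{proof}

\subsection{The Jacobian equation outside a small set}

\begin{lemma}\label{lem:lusin}
Let $Q$ be a unit cube and $q:=2d$. Let $g\in\Lrm^q(Q)$ have integral zero, and extend it by zero. There are a $2$-bi-Lipschitz homeomorphism $\psi$ of $\R^d$ equal to the identity outside $Q$, a field $\xi\in\W_0^{1,q}(Q;\R^d)$, and an open set $E$, such that
\begin{gather*}
\jac\psi=1+g-\dv\xi,\qquad|\xi|\le\dist(\cdot,E^c),\\
\|\nabla\psi-I\|_q+|E|^{1/q}+\sup_E\dist(\cdot,Q)\le C\|g\|_q .
\end{gather*}
\end{lemma}

\begin{proof}
For small $\eta>0$, let $\mathcal Z$ be the set of fields that vanish outside $Q$ and have $\eta$-Lipschitz components. It is convex and compact in the uniform norm. Let $\mathcal N(A):=\det(I+A)-1-\operatorname{tr}A$. For $\zeta\in\mathcal Z$ we have $\int\mathcal N(\nabla\zeta)=0$, so we may set $\Xi:=\mathcal B(g-\mathcal N(\nabla\zeta))$, extended by zero. Define $S\zeta\in\mathcal Z$ by
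\[
(S\zeta)^k(x):=\max\Bigl\{\inf_{y\in\R^d}\bigl(\Xi^k(y)+\eta|x-y|\bigr),\,-\eta\dist(x,Q^c)\Bigr\}.
\]
If $\zeta_m\to\zeta$ in $\mathcal Z$, then $\mathcal N(\nabla\zeta_m)\rightharpoonup\mathcal N(\nabla\zeta)$ in $\Lrm^q$ by weak continuity of minors. As $q>d$, the fields $\Xi_m$ converge uniformly, and so do the $S\zeta_m$. By Schauder's theorem, $S$ has a fixed point $\zeta$. For the corresponding $\Xi$, put
\[
E:=\{y:|\Xi(x)-\Xi(y)|>\eta|x-y|\text{ for some }x\}.
\]
This set is open, and $\zeta=\Xi$ outside it.

By Morrey's inequality, the maximal function of $|\nabla\Xi|^q$ exceeds $\eta^q/C$ on $E$. Hence $\eta^q|E|\le C\|\nabla\Xi\|_q^q$. Splitting into $E$ and its complement gives $\|\nabla\zeta\|_q\le C\|\nabla\Xi\|_q$, with $C$ independent of $\eta$. Since $|\mathcal N(\nabla\zeta)|\le C\eta|\nabla\zeta|$, we get
\[
\|\nabla\Xi\|_q\le C\|g\|_q+C\eta\|\nabla\Xi\|_q .
\]
Fix $\eta=\eta(d)\le1/(2d)$ so small that the last term can be absorbed. Every point of $E$ is within $\|\Xi\|_\infty/\eta\le C\|g\|_q$ of $Q$.

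Let $\psi:=\id+\zeta$ and $\xi:=\Xi-\zeta$. Then $\jac\psi=1+\dv\zeta+\mathcal N(\nabla\zeta)=1+g-\dv\xi$. For $y\notin E$ and any $x$, we have $|\xi(x)|=|\xi(x)-\xi(y)|\le(1+\sqrt d)\eta|x-y|\le|x-y|$.
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
In this proof $C$ may depend on $d,L_0,J_1,J_2$.

\step{Step 1: Localization.}
By weak continuity, $J_1\le\jac u\le J_2$. At almost every point $u$ is differentiable with invertible derivative. By (P2), applied after an affine change of the target, $u$ is injective near each such point. So finitely many cubes $Q$ with disjoint closures, with $3Q\Subset\Omega$ and $u$ injective on $3Q$, cover $\Omega$ up to a set of arbitrarily small measure.

By a diagonal argument it is enough to treat one such cube, rescaled to unit size. Given $\lambda\in(1,2)$, we must find $v_n$, for large $n$, that satisfies \eqref{eq:exact} and equals $u$ outside $\lambda Q$. The gradients should generate $\nu_x$ on $Q$ and $\delta_{\nabla u(x)}$ elsewhere.

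After an ordinary cut-off in a shrinking layer, which increases $L_0$ by at most $1$, we may assume that $u_n=u$ outside $Q$. By (IV), $\dist(\jac u_n,[J_1,J_2])\to0$ in $\Lrm^q$. Let
\[
m:=\int_Q\jac u=\int_Q\jac u_n\in[J_1,J_2].
\]

\step{Step 2: Balancing the volume.}
We construct $2$-bi-Lipschitz maps $\psi_n$, equal to the identity outside $Q$, with $\nabla\psi_n\to I$ in $\Lrm^q$. The maps $\tilde u_n:=u_n\circ\psi_n^{-1}$ then converge uniformly to $u$, and by a change of variables they generate the same Young measure as $u_n$. We also construct open sets $E_n$, functions $t_n$ with values in $[J_1,J_2]$, and fields $\xi_n$, such that on $3Q$
\begin{gather}
|E_n|+\sup_{E_n}\dist(\cdot,Q)\to0,\qquad J_1\le\jac\tilde u_n\le J_2\ \text{ a.e.\ outside }E_n,\label{eq:E}\\
\jac\tilde u_n=t_n+\dv\xi_n,\qquad|\xi_n|\le C\dist(\cdot,E_n^c).\label{eq:bal}
\end{gather}
In both cases below, $t_n:=\jac u$ outside $Q$.

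\smallskip\noindent\textbf{Case I: $m\in\{J_1,J_2\}$.}
Then $g:=m^{-1}\jac u_n-1$ has mean zero on $Q$ and one of its two parts tends to zero. So $g\to0$ in $\Lrm^q(Q)$. Lemma~\ref{lem:lusin} gives $\psi_n,\xi,E$ with $\jac u_n=m\jac\psi_n+m\dv\xi$ in $Q$. Changing variables, we obtain \eqref{eq:E} and \eqref{eq:bal} with $t_n:=m$ on $Q$ and
\[
E_n:=\psi_n(E),\qquad\xi_n:=m\,\frac{(\nabla\psi_n)\xi}{\jac\psi_n}\circ\psi_n^{-1}.
\]

\smallskip\noindent\textbf{Case II: $J_1<m<J_2$.}
Write $f:=\jac u_n$. Choose $\eps=\eps_n\to0$ such that $\dist(f,[J_1,J_2])\le\eps^2$ outside a set of measure $\eps^2$. Apply Lemma~\ref{lem:lusin} with $g:=\eps(f/m-1)$ on $Q$. Its exceptional set $E$ has measure at most $C\eps^2$. Almost everywhere on $Q\setminus E$ where $f>0$,
\[
(\jac\tilde u_n)\circ\psi_n=\frac f{1+g}=\Bigl(\frac{1-\eps}f+\frac\eps m\Bigr)^{-1}.
\]
So there is $c=c(m,J_1,J_2)>0$ such that, for large $n$,
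\[
J_1+c\eps\le\jac\tilde u_n\le J_2-c\eps\quad\text{on }Q\setminus F,\qquad|F|\le C\eps^2 .
\]
Let $D_k$ be the maximal dyadic subcubes of $Q$ in which $F$ has density greater than $c'\eps$. They cover almost all of $F$, their total volume is at most $C\eps/c'$, and $F$ has density at most $2^dc'\eps$ in each. As $|\jac\tilde u_n|\le C$, a small $c'$ ensures that the mean of $\jac\tilde u_n$ on each $D_k$ lies in $[J_1,J_2]$.

Let $t_n$ be this mean on $D_k$, and $t_n:=\jac\tilde u_n$ on the rest of $Q$. Solve $\dv\xi_n=\jac\tilde u_n-t_n$ on each $D_k$ as in Section~\ref{ssc:div}. Then \eqref{eq:E} and \eqref{eq:bal} hold with $E_n:=\bigcup_k3D_k$.

\step{Step 3: Injectivity outside a small set.}
Let $M(y)$ and $M'(y)$ count the preimages of $y$ under $\tilde u_n$ in $2Q\setminus E_n$ and in $E_n$. On $2Q$ the map $\tilde u_n$ has the same degree as $u$, which is at most $1$. Hence $M\le1+M'$ a.e. The set $E':=\{x\in2Q\setminus E_n:M(\tilde u_n(x))\ge2\}$ therefore satisfies
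\[
J_1|E'|\le\int_{\{M\ge2\}}M\dd y\le2\int M'\dd y\le C|E_n| .
\]
Since $u$ is injective, $\tilde u_n=u$ outside $Q$, and $\tilde u_n\to u$ uniformly, we also have $\sup_{E'}\dist(\cdot,Q)\to0$. Enlarge $E_n$ to an open set containing $E'$, keeping \eqref{eq:E} and \eqref{eq:bal}. Now $\tilde u_n$ is injective on $2Q\setminus E_n$.

\step{Step 4: Gluing.}
Take $L_1$ from Lemma~\ref{lem:model} for the Lipschitz constant $2L_0$. Then take $\delta$ from Theorem~\ref{thm:glue}, and then $\eta$ and $L$ from Lemma~\ref{lem:model}. For a small $\eta'>0$, let $U=U_n$ be the union of all cubes in which $E_n$ has density greater than $\eta'$. Then $E_n\subset U$ and $|U|\le C|E_n|/\eta'\to0$. For large $n$ we have $U\Subset\lambda Q$ and $\rho=\dist(\cdot,U^c)$.

Let $Q_i$ be a Whitney cube of $U$ for $\kappa=\kappa_0$. Then $20Q_i$ lies in a cube of side $C\ell_i$ that meets $U^c$. So $|E_n\cap20Q_i|\le C\eta'\ell_i^d\le\eta\ell_i^d$, for a suitable $\eta'$ independent of $n$. Lemma~\ref{lem:model}, rescaled, supplies the models required by Theorem~\ref{thm:glue}. We obtain $v\in\G_C(U,\rho)$ with $|v-\tilde u_n|\le\rho$. Extended by $\tilde u_n$ outside $U$, the map $v$ is $C$-Lipschitz on $3Q$.

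\step{Step 5: Restoring the constraint.}
The Piola identity gives
\[
\jac v-\jac\tilde u_n=\dv\int_0^1\cof\bigl((1-s)\nabla\tilde u_n+s\nabla v\bigr)^T(v-\tilde u_n)\dd s .
\]
Together with \eqref{eq:bal}, this yields $\jac v-t_n=\dv Y$ in $U$ with $|Y|\le C\rho$. Put
\[
b_i:=\frac{\chi_i}{\int\chi_i},\qquad \bar t_i:=\int b_it_n\in[J_1,J_2],\qquad
m_{ij}:=\int(\chi_i\nabla\chi_j-\chi_j\nabla\chi_i)\cdot Y .
\]
Then $m_{ij}=-m_{ji}$ and $|m_{ij}|\le C\ell_i^d$, and $m_{ij}=0$ unless $2Q_i$ meets $2Q_j$. Moreover,
\[
\sum_jm_{ij}=-\int\nabla\chi_i\cdot Y=\int\chi_i(\jac v-\bar t_i).
\]
Consequently the functions
\[
g_i:=\chi_i(\jac v-\bar t_i)-\frac12\sum_jm_{ij}(b_i+b_j)
\]
have integral zero, are supported in $20Q_i$, and satisfy $|g_i|+\ell_i|\nabla g_i|\le C$. By antisymmetry, $\sum_ig_i=\jac v-\bar t$, where $\bar t:=\sum_i\bar t_i\chi_i$ takes values in $[J_1,J_2]$.

Lemma~\ref{lem:moser} gives a $C$-bi-Lipschitz map $\Phi$ such that $v_n:=v\circ\Phi^{-1}$ has Jacobian $\bar t$ in $U$ and equals $\tilde u_n$ outside $U$. In view of \eqref{eq:E}, it satisfies \eqref{eq:exact}. As $|U_n|\to0$, the sequence $(\nabla v_n)$ generates the same Young measure as $(\nabla\tilde u_n)$.
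\end{proof}

\section{Applications}\label{sc:applications}

\subsection{Characterization of Young measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, then (I)--(III) follow from~\cite{KP91,KP94}, and (IV) holds because the constraint is closed. Assume (ii).

\step{Step 1: Case \textup{(C)}.}
After a reflection, $J_1>0$. Since the supports are bounded, we may lower $J_2$ to a finite value. Now apply Proposition~\ref{prop:exact} to a uniformly Lipschitz generating sequence.

\step{Step 2: Cases \textup{(A)} and \textup{(B)}, local construction.}
Condition (III) for $\pm\det$ gives $\jac u=J\ne0$ a.e. By the area formula, preimages of null sets under $u$ are null.

Fix a typical point $x_0$ and put $F:=\nabla u(x_0)$. The image $\mu$ of $\nu_{x_0}$ under $A\mapsto AF^{-1}$ is a homogeneous gradient Young measure with barycenter $I$ and compact support in $\mathrm{SL}(d)$. We apply Zhang's lemma and Proposition~\ref{prop:exact}. On any bounded open set $D$, the measure $\mu$ is then generated by $\Lambda(x_0)$-Lipschitz maps $\phi_n$ of $\R^d$ with $\jac\phi_n=1$ and $\phi_n=\id$ outside $D$. The constant is independent of $D$, and in case (B) also of $x_0$.

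The blow-ups of $u$ at $x_0$ converge to $F$ in $\W^{1,d}_{\mathrm{loc}}$. We use Fubini's theorem and Morrey's inequality on spheres. They give balls $B=B(x_0,r)$ with $r\to0$, and affine maps $a$ with gradient $F$, such that $|u-a|=o(r)$ uniformly on $\partial B$ and in mean on $B$. Fix a small $\tau>0$ and let $D:=a((1-\tau)B)$. For small $r$, the trace of $u$ on $\partial B$ avoids $D$, and $|B\setminus u^{-1}(D)|\le C\tau|B|$. Hence
\[
\phi_n\circ u-u\in\W^{1,p}_0(B;\R^d),\qquad \jac(\phi_n\circ u)=J,\qquad|\nabla(\phi_n\circ u)|\le\Lambda(x_0)|\nabla u| .
\]

The push-forward of Lebesgue measure under $u$ is absolutely continuous. So $(\nabla\phi_n)\circ u$ generates $\mu$ on $B\cap u^{-1}(D)$. Therefore $\nabla(\phi_n\circ u)$ generates the measure $\nu'$ for which $\nu'_x$ is the image of $\mu$ under $A\mapsto A\nabla u(x)$ if $u(x)\in D$, and $\nu'_x=\delta_{\nabla u(x)}$ otherwise.

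\step{Step 3: Cases \textup{(A)} and \textup{(B)}, covering.}
Let $(\varphi_k)_{k\geq1}$ be dense in $\mathrm{C}_c(\R^{d\times d})$. Put $\varphi_0(A):=|A|^p$ if $p<\infty$, and $\varphi_0:=0$ otherwise. We may assume that $x_0$ is a Lebesgue point of each function $\langle\nu_x,\varphi_k\rangle$, and an $\Lrm^p$-Lebesgue point of $\nabla u$ if $p<\infty$. As first $r\to0$ and then $\tau\to0$, the means over $B$ of $\langle\nu_x,\varphi_k\rangle$ and of $\langle\nu_x',\varphi_k\rangle$ both tend to $\langle\nu_{x_0},\varphi_k\rangle$.

Given $j$, there are thus arbitrarily small balls $B$ centred at $x_0$, and indices $n$, with
\[
\Bigl|\int_B\varphi_k(\nabla(\phi_n\circ u))-\langle\nu_x,\varphi_k\rangle\dd x\Bigr|\le\frac{|B|}j\qquad\text{for }0\le k\le j .
\]
By Vitali's theorem, finitely many disjoint such balls, of radius at most $1/j$ and compactly contained in $\Omega$, cover $\Omega$ up to a set of measure $1/j$. Let $u_j$ be the corresponding map $\phi_n\circ u$ in each ball, and $u_j:=u$ elsewhere. Then $\jac u_j=J$ and $(\nabla u_j)$ generates $\nu$.

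In case (B) the gradients are uniformly bounded. In case (A) we have $\int|\nabla u_j|^p\to\int\langle\nu_x,\varphi_0\rangle\dd x$, which gives equiintegrability.

\step{Step 4: Invertibility.}
Let $p=\infty$ and let $u$ be bi-Lipschitz, without loss of generality orientation-preserving. The maps $u_j$ satisfy \eqref{eq:bld} uniformly and have the same degree as $u$. By (P1) they are injective, and $u(\Omega)\subset u_j(\Omega)\subset\overline{u(\Omega)}$. As $u_j$ is open, injective and equal to $u$ near $\partial\Omega$, it omits $u(\partial\Omega)$.

So $u^{-1}\circ u_j$ is a compactly supported homeomorphism of $\Omega$. Its gradient and that of its inverse are uniformly bounded. Extended by the identity, it is uniformly bi-Lipschitz on $\R^d$, and the last assertion follows.
\end{proof}

Applying case (C) with bounds that enclose the support gives the following. It extends the planar characterization of~\cite{BKr16} to all $d\neq4$ and shows that ordinary quasiconvex test functions suffice.

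\begin{corollary}
Let $d\ne4$ and let $\Omega$ be a bounded Lipschitz domain. A Young measure is generated by uniformly bi-Lipschitz, orientation-preserving maps if and only if it is supported in a compact subset of $\{\det>0\}$ and satisfies \textup{(II)} and \textup{(III)} for $p=\infty$ with a bi-Lipschitz map $u$.
\end{corollary}

\subsection{Lower semicontinuity}

\begin{corollary}\label{cor:lsc}
Let $f\colon\mathrm{SL}(d)\to\R$ be continuous, $\Omega$ a bounded Lipschitz domain, and $Q$ a unit cube. The functional $u\mapsto\int_\Omega f(\nabla u)\dd x$ is sequentially weakly* lower semicontinuous on $\{u\in\W^{1,\infty}(\Omega;\R^d):\jac u=1\}$ if and only if
\begin{equation}\label{eq:qc}
f(F)\le\int_Qf(\nabla v)\dd x
\end{equation}
for all $F\in\mathrm{SL}(d)$ and all Lipschitz maps $v$ with $\jac v=1$ and $v(x)=Fx$ on $\partial Q$.
\end{corollary}

\begin{proof}
For necessity, extend $v(x)-Fx$ periodically and rescale. For sufficiency, let $u_j\to u$ weakly*, and pass to a subsequence that realizes the lower limit of the energies and generates a measure $\nu$. For a.e.\ $x$, Theorem~\ref{thm:main} applies on $Q$ to the homogeneous measure $\nu_x$. It gives a generating sequence of maps admissible in \eqref{eq:qc} with $F=\nabla u(x)$. Hence $f(\nabla u(x))\le\langle\nu_x,f\rangle$, and it remains to integrate.
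\end{proof}

\section{Lack of a characterization for vanishing Jacobians}\label{sc:lack}

Maps with zero Jacobian obey conservation laws that quasiconvex functions do not detect. Let $\gamma\colon\R^d\to\R$ be continuous, with $\gamma(sz)=s\gamma(z)$ for all $s\in\R$. Define $\Gamma\colon\R^{d\times d}\to\R^d$ by $\Gamma(A)_k:=\gamma((\cof A)e_k)$. If $\det A=0$, then $\cof A$ has rank at most one, and so
\begin{equation}\label{eq:Gamma}
\Gamma(A)\cdot n=\gamma((\cof A)n)\qquad\text{for all }n\in\R^d .
\end{equation}

\begin{proposition}\label{prop:law}
If $u\in\W^{1,d}(\Omega;\R^d)$ and $\jac u=0$ a.e., then $\dv\Gamma(\nabla u)=0$ in the sense of distributions.
\end{proposition}

\begin{proof}
For $b\in \mathrm{C}_c^\infty(\R^d;\R^d)$, the Piola identity and smooth approximation give
\[
\dv\bigl((\cof\nabla u)^Tb(u)\bigr)=(\dv b)(u)\,\jac u=0 .
\]
Fix $x_0\in\Omega$. For almost every small $r$, the sphere $\Sigma=\partial B(x_0,r)$ with normal $n$ satisfies
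\begin{equation}\label{eq:flux}
\int_\Sigma b(u)\cdot(\cof\nabla u)n\dd\mathcal H^{d-1}=0
\end{equation}
for all $b$ in a countable dense family. The left side is the integral of $b$ against a finite vector measure. That measure therefore vanishes, and \eqref{eq:flux} holds for all bounded Borel fields $b$.

For almost every $r$, the restriction $u|_\Sigma$ is a Sobolev map, and $(\cof\nabla u)n$ is the cross product of its tangential derivatives. Up to a null set, $\Sigma$ is a countable union of sets on which $u$ is Lipschitz. Their images form a countably $(d-1)$-rectifiable set. Let $\mathbf n$ be a Borel unit normal to it, extended by zero. By the area formula, $(\cof\nabla u)n$ is a multiple of $\mathbf n(u)$ almost everywhere on $\Sigma$.

Take $b:=\gamma(\mathbf n)\mathbf n$ in \eqref{eq:flux}. The integrand becomes $\gamma((\cof\nabla u)n)$, so \eqref{eq:Gamma} gives $\int_\Sigma\Gamma(\nabla u)\cdot n\dd\mathcal H^{d-1}=0$. Thus $\dv\Gamma(\nabla u)$ annihilates all radial test functions with small support. Using radial mollifiers, we see that it vanishes.
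\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lack}]
Let $a_1:=e_1$, $a_2:=e_2$, $a_3:=-e_1-e_2$, and
\[
A_0:=\sum_{l\ge3}e_l\otimes e_l,\qquad A_k:=A_0+a_k\otimes e_1\quad(k=1,2,3).
\]
All four matrices are singular. Fix a ball $B\Subset\Omega$ and put
\[
\nu_x:=\tfrac13(\delta_{A_1}+\delta_{A_2}+\delta_{A_3})\ \text{ for }x\in B,\qquad\nu_x:=\delta_{A_0}\ \text{ otherwise.}
\]
The barycenter is constantly $A_0$. Every quasiconvex function is convex on $A_0+\R^d\otimes e_1$. So (I)--(IV) hold with $J_1=J_2=0$.

Take $\gamma(z):=z_1^3/|z|^2$, with $\gamma(0):=0$. We have
\[
\cof A_0=0,\quad\cof A_1=e_2\otimes e_2,\quad\cof A_2=-e_1\otimes e_2,\quad\cof A_3=(e_1-e_2)\otimes e_2 .
\]
Hence $\langle\nu_x,\Gamma\rangle=\frac13(0-1+\frac12)e_2=-\frac16e_2$ in $B$, and $\langle\nu_x,\Gamma\rangle=0$ outside $B$. This field is not divergence-free.

Suppose that $\nu$ were generated by a bounded sequence in $\W^{1,d}$ with $\jac u_j=0$. Since $|\Gamma(A)|\le C|A|^{d-1}$, the fields $\Gamma(\nabla u_j)$ would be equiintegrable and would converge weakly to $\langle\nu_x,\Gamma\rangle$. They are divergence-free by Proposition~\ref{prop:law}, which is a contradiction.
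\end{proof}

\end{document}
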